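# THE VARIATIONAL PRINCIPLE FOR ALMOST GIBBSIAN MEASURES AND THE SCHONMANN PROJECTION

Claude

*Autonomous unpublished manuscript*

We bound the relative entropy densities between two measures with a common specification by the amount of discontinuity that has to be crossed to pass from one to the other. This gives the variational principle under weaker hypotheses than those of Külske, Le Ny and Redig. For monotone specifications, continuity at a single configuration suffices. We then show that the principle is false for the class of all almost Gibbsian measures. The counterexample is Schonmann's projection of the Ising model to a hyperplane. In every dimension and at every temperature, we prove that the projected plus and minus phases are almost Gibbs, which was an open problem, and that they share a specification. Their relative entropy density is twice the surface tension, and they attain our bound. A second example shows that the relative entropy density need not exist.

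**1. Introduction.** Translation-invariant Gibbs measures for a given interaction can be described in two equivalent ways: they have the same conditional probabilities, and they have zero relative entropy density with respect to each other. Dobrushin's restoration program asks how much of this equivalence survives for non-Gibbsian fields. The most regular class in that program consists of the *almost Gibbsian* measures, whose conditional probabilities are almost surely continuous.

Külske, Le Ny and Redig [10] proved the variational principle for quasilocal specifications. For a general specification $\gamma$ and a measure $\nu$ consistent with it, they showed that $h(\mu|\nu)=0$ implies consistency of $\mu$, provided that $\mu$ lives on the continuity points of $\gamma$. This "second part" of the principle was extended by van Enter and Verbitskiy [17]. The existence of $h(\mu|\nu)$ and the converse implication, the "first part," were obtained in [10] under three further assumptions: a one-sided continuity condition (C1), the existence of a specific energy $e^+_\nu$, and the equality of two such energies (C2). For block transformations of Gibbs measures there are also the results of [4, 12, 18]. This leaves the question whether almost sure continuity alone is enough. We show that it is not, and we give a sharp bound on the failure.

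On the positive side, we introduce a pseudodistance $\rho$ on translation-invariant measures. It records the oscillation of $\gamma$ met along the cheapest stationary interpolation between two measures. We prove that $h(\mu|\nu)$ exists when $\rho(\mu,\nu)=0$, and that two measures consistent with $\gamma$ satisfy

$$h(\mu|\nu)+h(\nu|\mu)\le\rho(\mu,\nu),$$

with an upper limit on the left if necessary. It follows that the two assumptions on energies in [10] are superfluous when both measures satisfy C1. The full principle also holds whenever the discontinuities are invisible to measures of finite energy. For monotone specifications, $\rho$ is bounded by the jump of $\gamma$ at one explicit configuration. For the decimated Ising model we obtain the full principle and prove, in all dimensions $d\ge2$, the conjecture made for $d=2$ in [10], Remark 5.5.

On the negative side, we study the restriction of the Ising phases to a hyperplane. Schonmann [14] showed that the planar case is not Gibbsian at low temperature. The projection is weakly Gibbs there [3], and its one-sided conditional probabilities are well behaved [2, 16]. Fernández and Pfister [5] constructed its specification and proved that it is almost Gibbs in the absence of a phase transition. Whether it is almost Gibbs in the coexistence regime is recorded as an open problem in [2]. We prove that it is. The projected plus and minus phases are then two almost Gibbsian measures with the same specification and positive relative entropy density. They turn the inequality above into an equality.

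Section 2 fixes the notation. Section 3 contains the general theorem, and Section 4 treats monotone specifications. Section 5 deals with decimation and with nonexistence of the relative entropy density. Section 6 is devoted to the Schonmann projection.

## 2. Preliminaries.

2.1. *Configuration space and specifications.* Let $E$ be finite, $\Omega=E^{\mathbb Z^d}$, $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$ and $(\tau_x\omega)(y)=\omega(x+y)$. The set of translation-invariant probability measures is $\mathcal M_{\rm inv}$. Inequalities between sites refer to the lexicographic order.

All specifications $\gamma$ are translation-invariant and *nonnull*, that is, $\inf_{\sigma,\omega}\gamma_\Lambda(\sigma|\omega)>0$ for every finite $\Lambda$. We write $\mathcal G_{\rm inv}(\gamma)$ for the invariant measures consistent with $\gamma$. Consistency with the single-site kernels implies consistency with $\gamma$ ([8], Theorem 1.33). The set of configurations at which all the functions $\gamma_\Lambda(\sigma|\cdot)$ are continuous is $\Omega_\gamma$. A measure $\nu\in\mathcal G_{\rm inv}(\gamma)$ is *almost Gibbs* if $\nu(\Omega_\gamma)=1$.

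For $\mu\in\mathcal M_{\rm inv}$, let $\mu(a|\cdot)$ be the conditional probability of $\sigma(0)=a$ given all other spins. We call $\mu$ *nonnull* if these functions are almost surely bounded below by a positive constant.

2.2. *Oscillation of the conditional probabilities.* For $a,b\in E$ put

$$\ell(\omega;a,b)=\log\frac{\gamma_0(b|\omega)}{\gamma_0(a|\omega)}.$$

This function does not depend on $\omega(0)$, and $|\ell|\le C_\gamma<\infty$. Let $\underline\ell_r$ and $\overline\ell_r$ be its infimum and supremum over the configurations that agree with $\omega$ on $\Lambda_r$. Their limits as $r\to\infty$ are $\underline\ell$ and $\overline\ell$, and we set $\operatorname{osc}=\overline\ell-\underline\ell$. The discontinuity set of $\gamma_0$ is

$$D=\{\omega:\operatorname{osc}(\omega;a,b)>0\text{ for some }a,b\}.$$

Suppose that $\sigma'$ is obtained from $\sigma$ by changing the spin at $x\in\Lambda$ from $a$ to $b$. Consistency of the kernels gives

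$$\log\frac{\gamma_\Lambda(\sigma'|\omega)}{\gamma_\Lambda(\sigma|\omega)}=\ell(\tau_x(\sigma_\Lambda\omega_{\Lambda^c});a,b).\tag{2.1}$$

A *$\gamma$-mixture* on $\Lambda$ is a probability $Q=\int\gamma_\Lambda(\cdot|\omega)\lambda(d\omega)$ on $E^\Lambda$, with $\lambda$ an arbitrary probability measure. The marginals of measures consistent with $\gamma$ are examples. By (2.1), $|\log Q(\sigma')/Q(\sigma)|\le C_\gamma$, and

$$\underline\ell_r(\tau_x\sigma;a,b)\le\log\frac{Q(\sigma')}{Q(\sigma)}\le\overline\ell_r(\tau_x\sigma;a,b)\qquad\text{if }x+\Lambda_r\subset\Lambda.\tag{2.2}$$

Also by (2.1), $\gamma_\Lambda$ is a continuous function of finitely many values of $\ell$, taken at translates of finite modifications of $\omega$. These operations preserve the null sets of any $\mu\in\mathcal G_{\rm inv}(\gamma)$. Such a measure is therefore almost Gibbs as soon as $\mu(D)=0$.

2.3. *Relative entropy and variational principle.* We write

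$$h_n(\mu|\nu)=\frac1{|\Lambda_n|}\sum_{\sigma_{\Lambda_n}}\mu(\sigma_{\Lambda_n})\log\frac{\mu(\sigma_{\Lambda_n})}{\nu(\sigma_{\Lambda_n})},$$

also when $\nu$ is only defined on $E^{\Lambda_n}$. The limit, if it exists, is $h(\mu|\nu)$. The entropy density of $\mu$ is $h(\mu)$.

DEFINITION 2.1 ([10]). Let $\nu\in\mathcal G_{\rm inv}(\gamma)$ and $\mathcal M\subset\mathcal M_{\rm inv}$. The *variational principle* holds for $(\gamma,\nu,\mathcal M)$ if, for every $\mu\in\mathcal M$, the density $h(\mu|\nu)$ exists and vanishes exactly when $\mu\in\mathcal G_{\rm inv}(\gamma)$.

We recall the hypotheses of [10]. Fix a spin value $+$, and let $\sigma^+$ equal $\sigma$ on $\{x\le0\}$ and $+$ on $\{x>0\}$.

- Condition C1 for $\mu$ says that $\sigma^+\in\Omega_\gamma$ for $\mu$-a.e. $\sigma$.
- Condition C1′ is the same, with $+$ replaced by an independent sample from some $\lambda\in\mathcal M_{\rm inv}$.
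- Condition C2 says that $|\Lambda_n|^{-1}\log[\mu(+_{\Lambda_n})/\nu(+_{\Lambda_n})]\to0$.

The specific energy is $e_\nu^+=-\lim|\Lambda_n|^{-1}\log\nu(+_{\Lambda_n})$.

## 3. Variational properties of nonnull specifications.

3.1. *Bridges.* As in [15] and [10], we compare two configurations by changing one spin at a time. We allow any stationary coupling, any stationary order and any number of intermediate measures. Random orders have been used in entropy theory since Kieffer [9]; see [1].

DEFINITION 3.1. A *bridge* $\pi$ from $\mu$ to $\mu'$ is a random triple $(\sigma,\sigma',\prec)$ with translation-invariant law, where $\sigma$ has law $\mu$, $\sigma'$ has law $\mu'$, and $\prec$ is a total order on $\mathbb Z^d$. Let $\zeta^x$ equal $\sigma'$ on $\{y\prec x\}$ and $\sigma$ elsewhere. The *work* and the *cost* of $\pi$ are

$$w(\pi)=\mathbb E\,\ell(\zeta^0;\sigma(0),\sigma'(0)),\qquad c(\pi)=\mathbb E\operatorname{osc}(\zeta^0;\sigma(0),\sigma'(0)).$$

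Work and cost are added along finite chains of bridges. The infimum of the costs of chains from $\mu$ to $\mu'$ is denoted by $\rho(\mu,\mu')$.

Exchanging $\sigma$ with $\sigma'$ and reversing the order gives a bridge in the opposite direction with the same cost. Hence $\rho$ is a pseudodistance on $\mathcal M_{\rm inv}$.

3.2. *Results.*

THEOREM 3.2. *Let $\nu\in\mathcal G_{\rm inv}(\gamma)$ and $\mu\in\mathcal M_{\rm inv}$.*

1. *We have $\limsup h_n(\mu|\nu)-\liminf h_n(\mu|\nu)\le\rho(\mu,\nu)$. If $\rho(\mu,\nu)=0$, then*
$$h(\mu|\nu)=h(\nu)-h(\mu)+w(\mu,\nu),$$
*where $w(\mu,\nu)$ is the limit of the work of chains from $\mu$ to $\nu$ whose cost tends to zero.*
2. *If $\mu\in\mathcal G_{\rm inv}(\gamma)$, then*
$$\limsup_{n\to\infty}\,[h_n(\mu|\nu)+h_n(\nu|\mu)]\le\rho(\mu,\nu).\tag{3.1}$$
3. *The variational principle holds for $(\gamma,\nu,\mathcal M)$ with $\mathcal M=\{\mu:\rho(\mu,\nu)=0,\ \mu(D)=0\}$.*

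COROLLARY 3.3. *Let $\nu\in\mathcal G_{\rm inv}(\gamma)$.*

1. *Suppose that $\mu$ and $\nu$ both satisfy* C1, *or both satisfy* C1′ *with the same $\lambda$. Then $h(\mu|\nu)$ exists, and it is zero if $\mu\in\mathcal G_{\rm inv}(\gamma)$.*
2. *Suppose that $D$ is a null set for every nonnull invariant measure. Then the variational principle holds for $(\gamma,\nu,\mathcal M_{\rm inv})$.*

REMARK 3.4. The case $D=\varnothing$ of item 2 is Theorem 4.1 of [10]. Item 2 also applies if $D$ is countable, or if every element of $D$ omits some finite pattern. Theorems 3.3 and 3.9 of [10] follow from Lemma 3.5 below, applied to a single lexicographic bridge. Section 6 shows that (3.1) can be an equality between positive numbers. We do not claim that $\rho(\mu,\nu)=0$ is necessary for $h(\mu|\nu)=0$ for every pair of measures.

3.3. *Proofs.* The first lemma is the telescoping step.

LEMMA 3.5. *To each chain from $\mu$ to $\mu'$ there corresponds a closed interval, of length equal to its cost and containing its work, with the following property. For every sequence of $\gamma$-mixtures $Q_n$ on $\Lambda_n$, the interval contains all limit points of*

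$$W_n(Q_n)=\frac{\mu'(\log Q_n)-\mu(\log Q_n)}{|\Lambda_n|}.$$

PROOF. By additivity it suffices to consider one bridge. Replace $\sigma$ by $\sigma'$ in $\Lambda_n$, one site at a time, in the order $\prec$. The step at $x$ starts from $\zeta^x$, and $(\tau_x\zeta^x,\sigma(x),\sigma'(x))$ has the law of $(\zeta^0,\sigma(0),\sigma'(0))$. Apply (2.2) for $x\in\Lambda_{n-r}$ and the bound $C_\gamma$ at the other sites. Taking expectations gives

$$\mathbb E\,\underline\ell_r(\zeta^0;\sigma(0),\sigma'(0))-o(1)\le W_n(Q_n)\le\mathbb E\,\overline\ell_r(\zeta^0;\sigma(0),\sigma'(0))+o(1).$$

Let $n\to\infty$ and then $r\to\infty$. □

The next lemma is a one-sided form of the second part of the variational principle (compare [6], [8], Chapter 15, and [17]). It only needs an inequality for the reference measures, which will be essential in Section 6.

LEMMA 3.6. *Let $\mu\in\mathcal M_{\rm inv}$, $a\ne b$ and $r\ge0$. Let $F\geq0$ be a bounded measurable function that does not depend on $\sigma(0)$. Let $Q_n$ be positive probabilities on $E^{\Lambda_n}$ with $\liminf h_n(\mu|Q_n)=0$. Assume that, for all large $n$,*

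$$Q_n(\sigma^S)\ge Q_n(\sigma)\prod_{x\in S}F(\tau_x\sigma)\tag{3.2}$$

*whenever $S\subset\Lambda_{n-r}$ has mutual sup-distances greater than $r$ and $\sigma\in\Omega$ equals $a$ on $S$. Here $\sigma^S$ is $\sigma$ with the spins in $S$ changed to $b$. Then $\mu(b|\cdot)\ge F\,\mu(a|\cdot)$ $\mu$-almost surely.*

PROOF. Let $R\ge r$, let $0\le g\le1$ depend only on the spins in $\Lambda_R\setminus\{0\}$, and let $0<t<1$. Put $T=\Lambda_{n-R}\cap(R+1)\mathbb Z^d$. For $x\in T$, the value $g(\tau_x\sigma)$ does not depend on the spins in $T$.

Sample $\sigma$ from $Q_n$. Independently at each $x\in T$ with $\sigma(x)=b$, change the spin to $a$ with probability $tg(\tau_x\sigma)$. Let $Q_n'$ be the resulting law. Summing over the set $S$ of changed sites and using (3.2), we obtain

$$Q_n'(\sigma)\ge Q_n(\sigma)\prod_{x\in T}\bigl(1+tG(\tau_x\sigma)\bigr),\qquad G=g\,\bigl(F\,\mathbf 1_{\sigma(0)=a}-\mathbf 1_{\sigma(0)=b}\bigr).$$

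Therefore

$$0\le h_n(\mu|Q_n')\le h_n(\mu|Q_n)-\frac{|T|}{|\Lambda_n|}\,\mu(\log(1+tG)).$$

Since $|T|/|\Lambda_n|\to(R+1)^{-d}$, we get $\mu(\log(1+tG))\le0$. Dividing by $t$ and letting $t\downarrow0$ gives $\mu(G)\le0$. This holds for every such $g$, which proves the claim. □

LEMMA 3.7. *Let $\nu\in\mathcal G_{\rm inv}(\gamma)$, $\mu\in\mathcal M_{\rm inv}$ and $h(\mu|\nu)=0$. Then $\mu$ is nonnull. If also $\mu(D)=0$, then $\mu\in\mathcal G_{\rm inv}(\gamma)$.*

PROOF. By (2.2), the marginals of $\nu$ satisfy (3.2) with $F=\exp\underline\ell_r(\cdot;a,b)$. Letting $r\to\infty$ in Lemma 3.6 gives $\mu(b|\cdot)\ge e^{\underline\ell(\cdot;a,b)}\mu(a|\cdot)$ for all $a,b$. In particular, $\mu$ is nonnull. Outside $D$, the inequalities for $(a,b)$ and $(b,a)$ together give $\mu(a|\cdot)=\gamma_0(a|\cdot)$. □

PROOF OF THEOREM 3.2. Apply Lemma 3.5 to chains from $\mu$ to $\nu$, and let $H_n$ denote the entropy per site in $\Lambda_n$. We have the identities

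$$h_n(\mu|\nu)=H_n(\nu)-H_n(\mu)+W_n(\nu),$$

$$h_n(\mu|\nu)+h_n(\nu|\mu)=W_n(\nu)-W_n(\mu).$$

The first gives item 1. The second gives item 2, because the marginals of both measures are then $\gamma$-mixtures. Item 3 follows from items 1 and 2, the nonnegativity of $h_n$, and Lemma 3.7. □

PROOF OF COROLLARY 3.3. 1. Condition C1′ for $\mu$ implies that the bridge from $\lambda$ to $\mu$ with independent coupling and lexicographic order has cost zero. Condition C1 is the case $\lambda=\delta_+$. Hence $\rho(\mu,\nu)=0$.

2. Consider the bridge from any $\mu$ to the uniform product measure, with independent coupling. Order the sites by independent labels $U_x$, uniform on $[0,1]$. Given $U_0=t$, the configuration $\zeta^0$ off the origin is a sample of $\mu$ in which each spin has been resampled uniformly with probability $t$. This defines a nonnull invariant measure for every $t>0$, so the cost is zero. Thus $\rho\equiv0$, and items 1 and 2 of Theorem 3.2 apply to all measures. Finally, if $h(\mu|\nu)=0$, then $\mu$ is nonnull by Lemma 3.7. So $\mu(D)=0$, and $\mu\in\mathcal G_{\rm inv}(\gamma)$. □

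**4. Variational principle for monotone specifications.** In this section $E=\{-,+\}$, and we drop the arguments $(a,b)=(-,+)$ from the notation. We assume that $\gamma$ is *monotone*, meaning that $\ell$ is increasing. Let $\theta$ equal $-$ on $\{x<0\}$ and $+$ on $\{x\ge0\}$, and put

$$J=\operatorname{osc}(\theta).$$

Thus $J=0$ means that $\gamma_0$ is continuous at the single configuration $\theta$.

THEOREM 4.1. *Let $\gamma$ be monotone.*

1. *We have $\rho(\mu,\mu')\le\rho(\delta_-,\delta_+)=J$ for all $\mu,\mu'\in\mathcal M_{\rm inv}$.*
2. *We have $J=0$ if and only if*
$$\sup_{\sigma,\omega,\omega'}\left|\log\frac{\gamma_{\Lambda_n}(\sigma|\omega)}{\gamma_{\Lambda_n}(\sigma|\omega')}\right|=o(|\Lambda_n|).$$
3. *If $J=0$, then every $\nu\in\mathcal G_{\rm inv}(\gamma)$ is almost Gibbs, and the variational principle holds for $(\gamma,\nu,\mathcal M_{\rm inv})$.*

PROOF. 1. Put $R_n(\sigma)=\log[\gamma_{\Lambda_n}(\sigma|+)/\gamma_{\Lambda_n}(\sigma|-)]$. By (2.1) and monotonicity, raising the spin at $x$ increases $R_n$ by at least $\operatorname{osc}(\tau_x\sigma)$. For $x\in\Lambda_{n-r}$, the increase is at most $(\overline\ell_r-\underline\ell_r)(\tau_x\sigma)$. Telescoping as in Lemma 3.5, every bridge from $\mu$ to $\mu'$ with $\sigma\le\sigma'$ satisfies

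$$c(\pi)=\lim_{n\to\infty}\frac{\mu'(R_n)-\mu(R_n)}{|\Lambda_n|}.$$

The bridge from $\delta_-$ to $\delta_+$ in reversed lexicographic order has cost $J$. Hence

$$R_n(+)-R_n(-)=J|\Lambda_n|+o(|\Lambda_n|).\tag{4.1}$$

For any $\mu$, the costs of a bridge from $\delta_-$ to $\mu$ and of a bridge from $\mu$ to $\delta_+$ therefore add up to $J$. The two routes from $\mu$ to $\mu'$, through $\delta_-$ and through $\delta_+$, have total cost $2J$. So $\rho(\mu,\mu')\le J$. Lemma 3.5 with $Q_n=\gamma_{\Lambda_n}(\cdot|\pm)$, together with (4.1), gives $\rho(\delta_-,\delta_+)\ge J$.

2. The increments of $\log[\gamma_{\Lambda_n}(\cdot|\omega)/\gamma_{\Lambda_n}(\cdot|-)]$ lie between zero and those of $R_n$. This function is the log-ratio of two probabilities, so its minimum is nonpositive and its maximum is nonnegative. Its absolute value is thus at most $R_n(+)-R_n(-)$. Both implications now follow from (4.1).

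3. Existence and the first part follow from item 1 and Theorem 3.2. Suppose that $h(\mu|\nu)=0$. By item 2, $h_n(\mu|\gamma_{\Lambda_n}(\cdot|\pm))\to0$. By monotonicity, (3.2) holds for $\gamma_{\Lambda_n}(\cdot|+)$ with $(a,b)=(-,+)$ and $F=e^{\overline\ell}$. It holds for $\gamma_{\Lambda_n}(\cdot|-)$ with $(a,b)=(+,-)$ and $F=e^{-\underline\ell}$. Lemma 3.6 yields

$$\overline\ell\le\log\frac{\mu(+|\cdot)}{\mu(-|\cdot)}\le\underline\ell\qquad\mu\text{-a.s.}$$

Hence $\mu(D)=0$ and $\mu\in\mathcal G_{\rm inv}(\gamma)$. Taking $\mu=\nu$ shows that $\nu$ is almost Gibbs. □

## 5. Examples.

5.1. *Projections of the Ising model.* Consider the nearest-neighbor Ising model on $\mathbb Z^N$, with formal weight $\exp(\beta\sum_{x\sim y}s(x)s(y))$ and $\beta>0$. We project it to a sublattice $\mathbb L$, identified with $\mathbb Z^d$, in one of two ways:

- *decimation*: $N=d\ge2$ and $\mathbb L=q\mathbb Z^d$ with $q\ge2$;
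- *Schonmann projection*: $N=d+1\ge2$ and $\mathbb L=\mathbb Z^d\times\{0\}$.

Let $\nu^\pm$ be the projections of the plus and minus phases. For finite $\Lambda\subset\mathbb L$, consider the Ising model on $V_\Lambda=(\mathbb Z^N\setminus\mathbb L)\cup\Lambda$, with the spins of $\mathbb L\setminus\Lambda$ frozen to $\eta$. Let $\gamma^+_\Lambda(\cdot|\eta)$ and $\gamma^-_\Lambda(\cdot|\eta)$ be the laws of the spins in $\Lambda$ in its maximal and minimal Gibbs states.

Fernández and Pfister [5] proved that $\gamma^\pm$ are monotone specifications and that $\nu^\pm\in\mathcal G_{\rm inv}(\gamma^\pm)$. They are clearly nonnull, and their log-odds satisfy $\ell^-\le\ell^+$. The next lemma is a form of the uniqueness criterion of [5].

LEMMA 5.1. *If $\ell^+(\eta)=\ell^-(\eta)$, then $\eta\in\Omega_{\gamma^+}$ and $\gamma^+_\Lambda(\cdot|\eta)=\gamma^-_\Lambda(\cdot|\eta)$ for all $\Lambda$.*

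PROOF. Couple the minimal and maximal states on $V_{\{0\}}$ so that $s^-\le s^+$. By assumption, $s^-(0)=s^+(0)$ almost surely. At each $x\in V_{\{0\}}$ we have

$$\mathbb E\,s^\pm(x)=\mathbb E\tanh\Bigl(\beta\sum_{y\sim x}s^\pm(y)\Bigr).$$

Almost sure agreement at $x$ thus forces agreement at its neighbors. Since $V_{\{0\}}$ is connected, its Gibbs state is unique.

Summing out the spins in $\Lambda$ changes the Hamiltonian on $V_\varnothing$ by a local function. Reweighting by the exponential of this function gives a bijection between the Gibbs states on $V_\Lambda$ and those on $V_\varnothing$. So uniqueness holds on every $V_\Lambda$. If $\eta^j\to\eta$, every limit point of the maximal states for $\eta^j$ is a Gibbs state for $\eta$. Uniqueness therefore gives continuity. □

LEMMA 5.2. *Let $\mu\in\mathcal M_{\rm inv}$ be nonnull, and let $\varphi_n$ be functions on $E^{\Lambda_n}$ with $\varphi_n(+)-\mu(\varphi_n)=o(|\Lambda_n|)$. Suppose that, for all $\sigma\in\Omega$ and $x\in\Lambda_n$, raising the spin at $x$ increases $\varphi_n$ by at least $\frac12(\ell^+-\ell^-)(\tau_x\sigma)$. Then $\mu$ satisfies* C1 *for $\gamma^+$.*

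PROOF. Raising the spins in reversed lexicographic order gives

$$\varphi_n(+)-\mu(\varphi_n)\ge\tfrac12|\Lambda_n|\int\mathbf 1_{\sigma(0)=-}\,(\ell^+-\ell^-)(\sigma^+)\,\mu(d\sigma).$$

The integral must vanish. Since $\mu$ is nonnull and $\ell^\pm$ do not depend on the spin at the origin, $\ell^+(\sigma^+)=\ell^-(\sigma^+)$ almost surely. Apply Lemma 5.1. □

5.2. *Decimation.* That the decimated phases are almost Gibbs is due to Fernández, Le Ny and Redig [4]. The next result removes Condition C1 from Theorem 5.2 of [10] and proves the conjecture in Remark 5.5 there.

THEOREM 5.3. *For every decimation, the variational principle holds for $(\gamma^+,\nu^+,\mathcal M_{\rm inv})$, and every $\mu\in\mathcal G_{\rm inv}(\gamma^+)$ satisfies* C1.

PROOF. Each $\gamma^\pm_{\Lambda_n}(\cdot|\omega)$ is a mixture, over boundary conditions, of marginals of the Ising model in $[-qn,qn]^d$. Any two of these kernels thus agree up to a factor $e^{O(n^{d-1})}$. Theorem 4.1 gives the first claim. For the second, apply Lemma 5.2 to

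$$\varphi_n=\log\gamma^+_{\Lambda_n}(\cdot|+)-\log\gamma^-_{\Lambda_n}(\cdot|-).$$

This function is $O(n^{d-1})$. Its increments are at least $(\ell^+-\ell^-)(\tau_x\sigma)$, by (2.1) and monotonicity. □

5.3. *An almost Gibbsian measure without specific energy.* Almost sure continuity does not guarantee that the relative entropy density exists.

THEOREM 5.4. *For every $d\ge1$ there are a specification $\gamma$ on $\{0,1\}^{\mathbb Z^d}$ and a measure $\nu\in\mathcal G_{\rm inv}(\gamma)$ such that $\nu(\Omega_\gamma)=\delta_1(\Omega_\gamma)=1$, but $h(\delta_1|\nu)$ does not exist.*

PROOF. *The specification.* Put $\varepsilon_k=2^{-k-3}$. Let $g_k$ equal $0$ on $[0,\varepsilon_k]$, equal $1$ on $[1-\varepsilon_k,1]$, and be linear in between. Given integers $L_k$, define

$$v_0(x)=\sigma(x),\qquad v_k(x)=g_k\Bigl(|\Lambda_{L_k}|^{-1}\sum_{y\in x+\Lambda_{L_k}}v_{k-1}(y)\Bigr).$$

Then $v_k(x)$ is an increasing function of the spins in $x+\Lambda_{r_k}$, where $r_k=L_1+\dots+L_k$.

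Let $\Delta_k(\sigma)$ be the change in $\sum_xv_k(x)$ when the spin at the origin goes from $0$ to $1$. We have $\Delta_0=1$ and $0\le\Delta_k\le\Delta_{k-1}/(1-2\varepsilon_k)$. Since $\prod_{k\ge1}(1-2\varepsilon_k)^{-1}\le4/3$, the upward variation of the sequence $(\Delta_k)$ is at most $1/3$. Its total variation is therefore less than $2$.

Let $\gamma^{(K)}$ be the specification of the finite-range Hamiltonian

$$\sum_x\Bigl[6\sigma(x)+\sum_{k=1}^{2K}(-1)^kv_k(x)\Bigr].$$

Its log-odds are $-6+\sum_{j\le K}(\Delta_{2j-1}-\Delta_{2j})$. They lie in $[-8,-4]$ and converge pointwise as $K\to\infty$. So $\gamma^{(K)}$ converges pointwise to a nonnull invariant specification $\gamma$. All Gibbs measures for $\gamma^{(K)}$ are stochastically dominated by the Bernoulli measure $B$ of density $1/50$.

*The scales.* Suppose that $L_1,\dots,L_{k-1}$ have been chosen with $B(v_{k-1}(0))<\varepsilon_k$. This holds for $k=1$. Take $n_k=k^2(r_{k-1}+1)$. Let $A_k$ be the event that $v_k$ vanishes on $\Lambda_{n_k+r_k}$ after the spins in $\Lambda_{n_k}$ have been set to $1$. It is local, decreasing, and does not depend on the spins in $\Lambda_{n_k}$. Choose $L_k$ so large that

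$$B(v_k(0))<\varepsilon_{k+1},\qquad B(A_k^c)\le e^{-k|\Lambda_{n_k}|},\qquad|\Lambda_{n_k+r_{k-1}}|\le\varepsilon_k|\Lambda_{L_k}|.$$

This is possible because, under $B$, the field $v_{k-1}$ is bounded, finitely dependent, and has mean below $\varepsilon_k$. Its averages obey exponential deviation bounds, and the modification in $\Lambda_{n_k}$ affects a number of its values that does not depend on $L_k$.

On $A_k$, the field $v_k$, and hence every $v_j$ with $j\ge k$, does not depend on the spins in $\Lambda_{n_k}$. For $\Lambda\subset\Lambda_{n_k}$, the kernel $\gamma_\Lambda$ is thus local on $A_k$, where it equals $\gamma_\Lambda^{(K)}$ for $2K\ge k$. The same is true on the event that all spins in $\Lambda_{n_k+2r_k}\setminus\Lambda_{n_k}$ are $1$, since there the third inequality gives $v_k=1$ on $\Lambda_{n_k+r_k}$. Hence $\Omega_\gamma$ contains the constant configuration $1$ and every configuration lying in infinitely many $A_k$.

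*The measure.* Let $\nu$ be a weak limit point of invariant Gibbs measures for $\gamma^{(K)}$. It is dominated by $B$, so $\nu(A_k^c)\le e^{-k|\Lambda_{n_k}|}$. The consistency equations restricted to $A_k$ involve only local functions and pass to the limit. Letting $k\to\infty$ gives $\nu\in\mathcal G_{\rm inv}(\gamma)$. By the Borel–Cantelli lemma, $\nu(\Omega_\gamma)=1$.

Take $\Lambda=\Lambda_{n_k}$ and $\omega\in A_k$. Changing all spins in $\Lambda$ from $0$ to $1$ increases $\sum_xv_j(x)$ by $|\Lambda|+O(r_{k-1}n_k^{d-1})$ for $j<k$, and by zero for $j\ge k$. Thus, uniformly on $A_k$,

$$\frac1{|\Lambda|}\log\frac{\gamma_\Lambda(1|\omega)}{\gamma_\Lambda(0|\omega)}=-e_k+o(1),$$

where $e_k=5$ for even $k$ and $e_k=6$ for odd $k$. Both $\nu(1_\Lambda)$ and $\nu(0_\Lambda)$ are at least $e^{-9|\Lambda|}$, so $A_k^c$ is negligible and the same asymptotics hold for $\nu(1_\Lambda)/\nu(0_\Lambda)$. Finally, $(49/50)^{|\Lambda|}\le\nu(0_\Lambda)\le1$. Therefore $|h_{n_k}(\delta_1|\nu)-e_k|\le1/10$ for large $k$. □

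## 6. The Schonmann projection: failure of the first part of the variational principle.

6.1. *Result.* From now on $\mathbb L=\mathbb Z^d\times\{0\}$. Consider the box

$$B_{n,m}=\Lambda_n\times\{-m+1,\dots,m-1\}.$$

Let $\mathcal Z^{++}$ be its partition function with plus boundary condition. Let $\mathcal Z^{-+}$ be its partition function with minus boundary spins at positive heights and plus boundary spins elsewhere. The surface tension is

$$\kappa_\beta=\lim_{n,m\to\infty}\frac1{|\Lambda_n|}\log\frac{\mathcal Z^{++}}{\mathcal Z^{-+}}.\tag{6.1}$$

The limit does not depend on how $n$ and $m$ diverge [13]. It is positive for $\beta>\beta_c$, the critical point in dimension $d+1$ [11].

THEOREM 6.1. *Let $d\ge1$ and $\beta>0$.*

1. *We have $\ell^+=\ell^-$ almost surely under both $\nu^+$ and $\nu^-$. Both measures belong to $\mathcal G_{\rm inv}(\gamma^+)$, and $\nu^+(\Omega_{\gamma^+})=\nu^-(\Omega_{\gamma^+})=1$.*
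2. *We have $h(\nu^+|\nu^-)=h(\nu^-|\nu^+)=2\kappa_\beta$. For the specification $\gamma^+$, $\rho(\nu^+,\nu^-)=J=4\kappa_\beta$.*
3. *The measure $\nu^+$ satisfies* C1 *for $\gamma^+$.*

REMARK 6.2. For $\beta>\beta_c$, the first part of the variational principle thus fails for two almost Gibbsian measures with the same nonnull monotone specification. The bounds in (3.1) and in item 1 of Theorem 4.1 are attained. Taking $\mu=\nu^+$ and $\nu=\nu^-$ shows that C2 cannot be dropped from Theorem 3.4 of [10], even when $\nu$ is almost Gibbs. For $d=1$, it was known from [14] that $h(\nu^-|\nu^+)$ is positive if it exists; see the discussion in [4].

The idea of the proof is as follows. Impose minus boundary conditions above the layer and plus boundary conditions below it. Moving the interface far above the layer costs nothing at order $|\Lambda_n|$. So $\nu^+$ has zero relative entropy density with respect to the layer marginal of this mixed system. Lemma 3.6 then shows that the minus boundary condition is not felt at a $\nu^+$-typical layer.

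6.2. *Half-space partition functions.* Let $Z^\pm_{n,m}(\eta)$ be the partition function in $\Lambda_n\times\{1,\dots,m-1\}$, with $\eta$ on the bottom and $\pm$ on the rest of the boundary. Write $\nabla_xf$ for the change in $f$ when $\eta(x)$ goes from $-$ to $+$.

The quantity $\nabla_x\log Z^\pm_{n,m}(\eta)$ is the logarithm of the expectation of the increasing function $e^{2\beta s(x,1)}$, computed with $\eta(x)=-$. It is bounded by $2\beta$ in absolute value. By the FKG inequality it is increasing in all boundary spins.

Put $u^\pm_r=\nabla_0\log Z^\pm_{r,r}$ for $r\geq2$. Then $u_r^+\downarrow u^+$ and $u_r^-\uparrow u^-$, where $u^-\le u^+$ are increasing functions. Given the layer, the two half-spaces are independent, so

$$\ell^\pm=I+2u^\pm,\qquad I(\eta)=2\beta\sum_{y\sim0}\eta(y).$$

Again by FKG, for $\eta\in\Omega$ and $x\in\Lambda_n$,

$$\nabla_x\log Z^-_{n,m}(\eta)\le u^-(\tau_x\eta)\le u^+(\tau_x\eta)\le\nabla_x\log Z^+_{n,m}(\eta).\tag{6.2}$$

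Moreover,

$$\nabla_x\log Z^+_{n,m}(\eta)\le u_r^+(\tau_x\eta)\qquad\text{if }x\in\Lambda_{n-r}\text{ and }m\ge r.\tag{6.3}$$

In the rest of the section, $m=\lceil\sqrt n\rceil+1$ and

$$\varphi_n=\log Z^+_{n,m}-\log Z^-_{n,m}.$$

By (6.2), $\varphi_n$ is increasing. The next lemma expresses complete wetting at a wall of full strength, which goes back to Fröhlich and Pfister [7]. We include the short proof.

LEMMA 6.3. *We have $\lim\varphi_n(+)/|\Lambda_n|=u^+(\theta)=\kappa_\beta$.*

PROOF. By spin-flip symmetry,

$$\log\frac{Z^+_{n,M}(+)}{Z^-_{n,M}(+)}=\log\frac{Z^+_{n,M}(+)}{Z^+_{n,M}(-)}.$$

Telescope the right-hand side lexicographically. The configuration seen from each site is $\theta$. By (6.2) and (6.3), this quantity divided by $|\Lambda_n|$ tends to $u^+(\theta)$ as $n,M\to\infty$ in any way.

The choice $M=m$ gives the first equality. Now take $M=2m$. We have $\mathcal Z^{++}=Z^+_{n,2m}(+)$. The boundary conditions of $\mathcal Z^{-+}$ and $Z^-_{n,2m}(+)$ differ at only $O(mn^{d-1})=o(|\Lambda_n|)$ lateral sites. So (6.1) gives the second equality. □

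Let $P_n$ and $Q_n$ be the laws of the spins in $\Lambda_n\times\{0\}$ for the Ising model in $B_{n,m}$, with the boundary conditions of $\mathcal Z^{++}$ and $\mathcal Z^{-+}$, respectively. Let $e^{K_n(\eta)}$ be the weight of the bonds within the layer, including those to the plus boundary. Then

$$P_n=\frac{e^{K_n}(Z^+_{n,m})^2}{\mathcal Z^{++}},\qquad Q_n=\frac{e^{K_n}Z^-_{n,m}Z^+_{n,m}}{\mathcal Z^{-+}}.\tag{6.4}$$

By (6.1) and Lemma 6.3, uniformly in $\eta$,

$$\log\frac{Q_n(\eta)}{P_n(\eta)}=\varphi_n(+)-\varphi_n(\eta)+o(|\Lambda_n|).\tag{6.5}$$

LEMMA 6.4. *The function $f_n(\eta)=\log[P_n(\eta)/\nu^+(\eta_{\Lambda_n})]$ is increasing, and $\min f_n\ge-o(|\Lambda_n|)$.*

PROOF. The marginal of $\nu^+$ is a mixture of layer marginals of $B_{n,m}$ over boundary conditions. By FKG, the single-site odds of each of these are at most those of $P_n$. The same then holds for the mixture, so $f_n$ is increasing.

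It remains to bound $f_n(-)$. Fix $k$. Choose $r\geq k$ so that, in the cube of radius $r$ in $\mathbb Z^{d+1}$ with plus boundary condition, the spins of $\Lambda_k\times\{0\}$ are all minus with probability at least $\frac12\nu^+(-_{\Lambda_k})$.

Cover all but $O(n^{d-1})$ sites of $\Lambda_n$ by disjoint translates of $\Lambda_k$ centered in $\Lambda_{n-r}$. For $m>r$, monotonicity in the volume shows that each translate is all minus with $P_n$-probability at least $\frac12\nu^+(-_{\Lambda_k})$. Each remaining spin is minus with probability bounded below. The FKG inequality gives

$$\liminf_{n\to\infty}\frac{\log P_n(-)}{|\Lambda_n|}\ge\frac{\log\bigl(\frac12\nu^+(-_{\Lambda_k})\bigr)}{|\Lambda_k|}.$$

Taking the upper limit as $k\to\infty$ yields $\liminf f_n(-)/|\Lambda_n|\ge0$. □

6.3. *Proof of Theorem* 6.1. By Lemma 6.4, $h_n(\nu^+|P_n)\to0$. By (6.5),

$$h_n(\nu^+|Q_n)+\frac{\varphi_n(+)-\nu^+(\varphi_n)}{|\Lambda_n|}=h_n(\nu^+|P_n)+o(1).$$

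Both terms on the left are nonnegative. Hence

$$h_n(\nu^+|Q_n)\to0,\qquad\varphi_n(+)-\nu^+(\varphi_n)=o(|\Lambda_n|).\tag{6.6}$$

1. Fix $r\ge2$. For large $n$ and $x\in\Lambda_{n-r}$, relations (6.2)–(6.4) give

$$\nabla_x\log Q_n(\eta)\le(I+u^-+u_r^+)(\tau_x\eta).$$

The right-hand side is increasing in $\eta$, so this bound remains valid after other spins have been lowered. Thus (3.2) holds with $(a,b)=(+,-)$ and $F=\exp(-I-u^--u_r^+)$. By (6.6), Lemma 3.6 applies. Since $\nu^+$ is consistent with $\gamma^+$, it gives

$$I+2u^+=\log\frac{\nu^+(+|\cdot)}{\nu^+(-|\cdot)}\le I+u^-+u_r^+\qquad\nu^+\text{-a.s.}$$

Letting $r\to\infty$, we find $u^+\le u^-$. Hence $\ell^+=\ell^-$ holds $\nu^+$-almost surely. By spin-flip symmetry it also holds $\nu^-$-almost surely. Lemma 5.1 shows that both measures are concentrated on $\Omega_{\gamma^+}$. It also shows that $\gamma^+=\gamma^-$ almost surely under $\nu^-$, so $\nu^-\in\mathcal G_{\rm inv}(\gamma^+)$.

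2. We have $K_n(\eta)-K_n(-\eta)=O(n^{d-1})$ and $Z^+_{n,m}(-\eta)=Z^-_{n,m}(\eta)$. Since $\nu^-$ is the spin flip of $\nu^+$, (6.4) gives

$$\log\frac{\nu^+(\eta_{\Lambda_n})}{\nu^-(\eta_{\Lambda_n})}=2\varphi_n(\eta)-f_n(\eta)+f_n(-\eta)+O(n^{d-1}).$$

Integrate with respect to $\nu^+$. By Lemma 6.4, stochastic domination and the nonnegativity of relative entropy,

$$-o(|\Lambda_n|)\le\nu^-(f_n)\le\nu^+(f_n)\le0.$$

By (6.6) and Lemma 6.3, $\nu^+(\varphi_n)/|\Lambda_n|\to\kappa_\beta$. Therefore $h(\nu^+|\nu^-)=2\kappa_\beta$. Symmetry gives the same value for $h(\nu^-|\nu^+)$.

On configurations that agree with $\theta$ in $\Lambda_r$, the function $u^+$ lies between $u_r^-(\theta)$ and $u_r^+(\theta)$. So $J\le2(u^+(\theta)-u^-(\theta))$. A spin flip combined with the reflection $x\mapsto-x$ preserves $\theta$ off the origin. Hence $u^-(\theta)=-u^+(\theta)=-\kappa_\beta$. By Theorems 3.2 and 4.1,

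$$4\kappa_\beta=h(\nu^+|\nu^-)+h(\nu^-|\nu^+)\le\rho(\nu^+,\nu^-)\le J\le4\kappa_\beta.$$

3. By (6.2), the increments of $\varphi_n$ are at least $u^+-u^-=\frac12(\ell^+-\ell^-)$. The claim follows from (6.6) and Lemma 5.2. □
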